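\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\title{\textsf{A short proof of the strong coupling limit\\ for the bipolaron}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Nf}{N_{\mathrm{f}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\spec}{\mathrm{spec}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{lemm}[Thm]{Lemma}
\newtheorem{rem}[Thm]{Remark}

\begin{document}
\maketitle

\begin{abstract}
At large coupling $\alpha$, the binding energy of the Fr\"ohlich bipolaron is
given to leading order by the Pekar-Tomasevich functional. We give a short
proof of this theorem of Miyao and Spohn. Along a Brownian path of the
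electrons the phonons remain in a coherent state, and the corresponding
classical field moves slowly. We freeze this field over time intervals of
fixed length and use the Markov property and H\"older's inequality. The
argument is the same for any number of electrons and any strength of the
repulsion. It bounds the error by $\mathcal{O}(\alpha\sqrt{\log\alpha})$.
\end{abstract}

\section{Introduction}

Electrons in an ionic crystal polarize the lattice and are attracted by the
polarization they create. In Fr\"ohlich's model \cite{Fr}, a system of $n$
electrons with coordinates $x=(x_1,\dots,x_n)\in\R^{3n}$ has the formal
Hamiltonian
\[
H_n=-\frac12\Delta_x+\alpha W(x)+\Nf
+\sqrt{\alpha}\lambda_0\sum_{j=1}^n\int_{\R^3}\frac{\dd k}{(2\pi)^{3/2}|k|}
\big[\ex^{\im k\cdot x_j}a(k)+\ex^{-\im k\cdot x_j}a(k)^*\big],
\]
where
\[
W(x)=U\sum_{i<j}\frac{1}{|x_i-x_j|},\qquad \lambda_0=(2\sqrt2\pi)^{1/2},
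\qquad \alpha>0,\quad U\ge0 .
\]
The operators $a(k)$ and $a(k)^*$ annihilate and create phonons, and $\Nf$
counts them. As in \cite{MS}, the wave function is not subject to any symmetry
condition. We write $E_n=\inf\spec(H_n)$. The cases $n=1$ and $n=2$ are the
polaron and the bipolaron, and the binding energy of the latter is
\[
E_{\mathrm{bin}}(\alpha,U)=2E_1(\alpha)-E_2(\alpha,U).
\]
The strong coupling theorem of Miyao and Spohn \cite[Theorem 2.3]{MS}
identifies the limit of $E_{\mathrm{bin}}/\alpha^2$ with the binding energy of
the Pekar-Tomasevich functional. Upper bounds on $E_n$ come from product
states. The difficulty is to match them from below.

For $n=1$ this was first done by Donsker and Varadhan \cite{DV}, by large
deviation theory. Lieb and Thomas \cite{LT} found an operator proof with error
$\mathcal{O}(\alpha^{9/5})$. They remove the high phonon momenta by a
commutator estimate, localize the electron in a box, replace the field by
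finitely many block modes, and treat these modes by upper symbols. Miyao and
Spohn follow this route for $n=2$. Anapolitanos and Landon \cite{AL} observed
that distant electrons require a further argument. They supplied it, for all
$n$, by grouping the electrons into clusters and decoupling the clusters in the
path integral. Their error is $\mathcal{O}(\alpha^{42/23})$ in general and
$\mathcal{O}(\alpha^{9/5})$ for $U>\sqrt2$. Wellig \cite{We} decouples the
clusters by operator methods and includes external fields, and fermions are
treated in \cite{AH}. A direct martingale estimate of the path integral, due to
Bley and Thomas \cite{BT}, gives the order $\alpha^2$ but not the sharp
constant.

Our proof needs no large deviation theory, no clusters, and none of the four
steps of Lieb and Thomas. Put $\eps=\alpha^{-2}$ and use strong coupling units.
If the electrons follow a path $X_t$ in imaginary time, a coherent phonon state
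stays coherent. Its classical field $f_t$ depends only on the past of the path
and relaxes at the rate $\eps$. Its norm changes at a rate which is exactly the
classical potential energy of $(X_t,f_t)$. No zero point energy appears, so
there is no reason to reduce the number of modes. During a time
$\tau\ll\eps^{-1}$ we may replace $f_t$ by its initial value. What remains is
an ordinary Schr\"odinger operator, and this is bounded below by the
Pekar-Tomasevich minimum whatever the field is. Freezing the field costs an
energy $\mathcal{O}(\eps\tau)$, and restarting after each interval costs
$\mathcal{O}(\tau^{-1}\log\eps^{-1})$.

The tools are classical. The path integral is Feynman's \cite{Fe}; see
\cite{HM} for general Fock space versions. Lemma \ref{Moment} is Khas'minskii's
argument \cite{Kh}. The passage from an $L^2$ bound to a pointwise bound in
(\ref{First}) comes from the theory of Schr\"odinger semigroups
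\cite{Si1,Si2}. Blocks of intermediate length are customary for Kac limits
\cite{LP}, and a frozen field was used for the real time dynamics in \cite{FS}.
What appears to be new is their combination in Lemmas \ref{Reduction} and
\ref{Block}, where the field is frozen at a value determined by the past.

The results are stated in Section 2 and proved in Section 3. Appendix A recalls
the standard construction of $H_n$. It serves only to define the operator, and
its estimates are not used elsewhere.

\section{Main Results}

We work in $L^2(\R^{3n})\otimes\mathfrak{F}$, where $\mathfrak{F}$ is the
bosonic Fock space over $L^2(\R^3)$ with vacuum $\Omega$. Inner products are
antilinear in the first entry, and $a(f)=\int\dd k\,\overline{f(k)}a(k)$. For
$0<\kappa<\infty$ let $\chi_\kappa$ be the indicator function of
$\{|k|\le\kappa\}$, and set
\begin{gather*}
v_x(k)=v^\kappa_x(k)=\frac{\lambda_0\chi_\kappa(k)}{(2\pi)^{3/2}|k|}
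\sum_{j=1}^n\ex^{-\im k\cdot x_j},\\
H_{n,\kappa}=-\frac12\Delta_x+\alpha W(x)+\Nf
+\sqrt\alpha\,\big[a(v_x)+a(v_x)^*\big].
\end{gather*}
The map $x\mapsto v_x\in L^2(\R^3)$ is bounded and continuous, and
$H_{n,\kappa}$ is self-adjoint on the domain of $-\Delta_x+\Nf$. As in
\cite{MS}, $H_n$ is by definition the strong resolvent limit of $H_{n,\kappa}$
as $\kappa\to\infty$.

The {\it Pekar-Tomasevich functional} and its infimum are
\begin{align*}
\cE(\vphi)&=\int\dd x\,\Big(\frac12|\nabla\vphi|^2+W|\vphi|^2\Big)
-\frac1{\sqrt2}\sum_{i,j=1}^n\int\dd x\,\dd y\,
\frac{|\vphi(x)|^2|\vphi(y)|^2}{|x_i-y_j|},\\
c_n(U)&=\inf\big\{\cE(\vphi)\,\big|\,\vphi\in H^1(\R^{3n}),\ \|\vphi\|=1\big\}.
\end{align*}
In the notation of \cite{MS}, $c_1=c_{\mathrm p}$ is the Pekar constant and
$c_2(U)=c_{\mathrm{bp}}(U)$.

\begin{Thm}\label{Energy}
For each $n\ge1$ there is a constant $C_n$ such that, for all $U\ge0$ and
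$\alpha\ge2$,
\[
c_n(U)\alpha^2-C_n\alpha\sqrt{\log\alpha}\ \le\ E_n(\alpha,U)\ \le\
c_n(U)\alpha^2 .
\]
\end{Thm}

The cases $n=1,2$ give the theorem of Miyao and Spohn.

\begin{Thm}\label{Binding}
For every $U\ge0$,
\[
\lim_{\alpha\to\infty}\frac{E_{\mathrm{bin}}(\alpha,U)}{\alpha^2}
=2c_{\mathrm p}-c_{\mathrm{bp}}(U).
\]
The convergence is uniform in $U$, with error
$\mathcal{O}(\alpha^{-1}\sqrt{\log\alpha})$.
\end{Thm}

\begin{rem}
{\rm For $n\ge2$ the error in Theorem \ref{Energy} is of lower order in
$\alpha$ than those of \cite{MS,AL,We}. For $n=1$ more is known: Brooks and
Seiringer \cite{BS} obtain the correction of order one. Our argument uses the
positivity of Wiener measure, and we make no claim about fermions or magnetic
fields.}
\end{rem}

\section{Strong coupling limit}

In this section $c=c_n(U)$ and $\eps=\alpha^{-2}$. The letter $C$ denotes
constants $\ge1$ which depend only on $n$. The dilation $x\to x/\alpha$,
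$k\to\alpha k$ is implemented by a unitary operator which does not depend on
the cutoff. It transforms $\alpha^{-2}H_{n,\alpha\kappa}$ into
\[
L_\kappa=-\frac12\Delta_x+B(x),\qquad
B(x)=W(x)+\eps\Nf+\sqrt\eps\,\big[a(v_x)+a(v_x)^*\big].
\]
We keep $\kappa$ finite until the last step.

\subsection{The variational problem with a classical field}

By Hardy's inequality $\int\dd x\,|\vphi(x)|^2|x_i-z|^{-1}\le2\|\nabla\vphi\|$
for normalized $\vphi$ and all $z\in\R^3$, so $c>-\infty$. Spreading out a
fixed $\vphi$ by dilation shows that $c\le0$.

To a classical field $f\in L^2(\R^3)$ we associate a potential, a
Schr\"odinger operator, and an unnormalized coherent state:
\begin{gather*}
V(x,f)=W(x)-2\,\mathrm{Re}\la f,v_x\ra+\|f\|^2,\qquad
h_f=-\frac12\Delta+V(\cdot,f),\\
\Phi(f)=\exp\big(-\eps^{-1/2}a(f)^*\big)\Omega .
\end{gather*}
The vectors $\Phi(f)$ span a dense subspace of $\mathfrak F$. They satisfy
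$a(v)\Phi(f)=-\eps^{-1/2}\la v,f\ra\Phi(f)$ and
$\Nf\Phi(f)=-\eps^{-1/2}a(f)^*\Phi(f)$. Hence
\begin{align}
B(x)\Phi(f)&=\big[W(x)-\la v_x,f\ra+\sqrt\eps\,a(v_x-f)^*\big]\Phi(f),
\label{Action}\\
\la\Phi(f),B(x)\Phi(f)\ra&=V(x,f)\,\|\Phi(f)\|^2.\label{Symbol}
\end{align}

\begin{lemm}\label{Pekar}
\begin{itemize}
\item[{\rm (i)}] $h_f\ge c$ for all $f$ and $\kappa$.
\item[{\rm (ii)}] For each normalized $\vphi\in H^1(\R^{3n})$ there is a unit
vector $\xi$, in the form domain of every $L_\kappa$, with
$\lim_{\kappa\to\infty}\la\xi,L_\kappa\xi\ra=\cE(\vphi)$.
\end{itemize}
\end{lemm}
{\it Proof.} For normalized $\vphi\in H^1(\R^{3n})$ put
\[
\sigma(k)=\frac{\lambda_0}{(2\pi)^{3/2}|k|}\sum_{j=1}^n\int\dd x\,
\ex^{-\im k\cdot x_j}|\vphi(x)|^2 .
\]
Since $\lambda_0^2/4\pi=1/\sqrt2$, the Fourier representation of the Coulomb
kernel shows that the attractive term in $\cE(\vphi)$ is $-\|\sigma\|^2$.
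Moreover $\int\dd x\,|\vphi(x)|^2v_x=\chi_\kappa\sigma$. Completing the square,
we find
\[
\la\vphi,h_f\vphi\ra=\cE(\vphi)+\|f-\chi_\kappa\sigma\|^2
+\|(1-\chi_\kappa)\sigma\|^2 .
\]
This proves (i). For (ii) take Pekar's state
$\xi=\vphi\otimes\Phi(\sigma)/\|\Phi(\sigma)\|$. By (\ref{Symbol}), its energy
is $\la\vphi,h_\sigma\vphi\ra=\cE(\vphi)+2\|(1-\chi_\kappa)\sigma\|^2$. $\Box$

\subsection{The field along a Brownian path}

Let $X_t$ be standard Brownian motion in $\R^{3n}$, and let $\EE_x$ be the
expectation for $X_0=x$. Given an initial field $f$, let $f_t$ be the solution
of $\dot f_t=\eps(v_{X_t}-f_t)$ with $f_0=f$, that is,
\begin{align}
f_t=\ex^{-\eps t}f+\eps\int_0^t\dd s\,\ex^{-\eps(t-s)}v_{X_s}.\label{Field}
\end{align}
Let $\cK\subset L^2(\R^3)$ be the closed convex hull of $0$ and all the $v_x$.
The right side of (\ref{Field}) is a convex combination, so $f\in\cK$ implies
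$f_t\in\cK$. We define
\[
Z(T)=\sup_{x\in\R^{3n},\,f\in\cK}\
\EE_x\exp\Big(-\int_0^T\dd t\,V(X_t,f_t)\Big).
\]

\begin{lemm}\label{Reduction}
For every $\tau>0$, we have $L_\kappa\ge-\tau^{-1}\log Z(\tau)$.
\end{lemm}
{\it Proof.} Let $M=\sup_x\|v_x\|$, so that $B(x)\ge-M^2$ and $V\ge-M^2$. Fix
$\xi=\vphi\otimes\Phi(g)$ with $\vphi\in C_0^\infty(\R^{3n})$ and
$g\in L^2(\R^3)$. With $r=T/m$, the Trotter product formula reads
\begin{gather*}
\la\xi,\ex^{-TL_\kappa}\xi\ra=\lim_{m\to\infty}\int\dd x\,\overline{\vphi(x)}\,
\EE_x\big[\vphi(X_T)\la\Psi_T,\Phi(g)\ra\big],\\
\Psi_T=\ex^{-rB(X_{(m-1)r})}\cdots\ex^{-rB(X_r)}\ex^{-rB(X_0)}\Phi(g).
\end{gather*}
Thus $\Psi_T$ is found by solving $\dot\Psi_t=-B(Y_t)\Psi_t$,
$\Psi_0=\Phi(g)$, along the step path $Y_t=X_{r\lfloor t/r\rfloor}$. Let $g_t$
be given by (\ref{Field}) with $g,Y$ in place of $f,X$. Between the jumps of
$Y$ we have
$\frac{\dd}{\dd t}\Phi(g_t)=-\sqrt\eps\,a(v_{Y_t}-g_t)^*\Phi(g_t)$. So, by
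(\ref{Action}), the solution is
\[
\Psi_t=\exp\Big(\int_0^t\dd s\,\big[\la v_{Y_s},g_s\ra-W(Y_s)\big]\Big)\Phi(g_t).
\]
As $\Psi_t$ is coherent, (\ref{Symbol}) gives
$\frac{\dd}{\dd t}\log\|\Psi_t\|=-V(Y_t,g_t)$.

The initial field matters only through a bounded factor. Indeed,
$g_t=g_t^0+\ex^{-\eps t}g$, where $g^0_t\in\cK$ is the field started from $0$.
Hence $V(Y_t,g_t)\ge V(Y_t,g_t^0)-4M\|g\|\ex^{-\eps t}$, and
\[
\|\Psi_T\|\le\ex^{4M\|g\|/\eps}\,\|\Phi(g)\|\,
\exp\Big(-\int_0^T\dd t\,V(Y_t,g_t^0)\Big).
\]
As $m\to\infty$, $V(Y_t,g^0_t)$ tends to $V(X_t,f_t)$ in $[-M^2,\infty]$, where
$f_0=0$. By Fatou's lemma,
\[
\la\xi,\ex^{-TL_\kappa}\xi\ra\le b\,Z(T),\qquad
b=\|\vphi\|_{1}\|\vphi\|_{\infty}\,\ex^{4M\|g\|/\eps}\|\Phi(g)\|^2 ,
\]
and $b$ does not depend on $T$.

The pair $(X_t,f_t)$ is a time homogeneous Markov process in
$\R^{3n}\times\cK$. Conditioning at time $T$ gives $Z(T+\tau)\le Z(T)Z(\tau)$.
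Therefore $\la\xi,\ex^{-l\tau L_\kappa}\xi\ra\le b\,Z(\tau)^l$ for all
$l\in\mathbb N$, and the spectral measure of $\xi$ is supported in
$[-\tau^{-1}\log Z(\tau),\infty)$. The vectors $\xi$ span a dense subspace,
which proves the lemma. $\Box$

\medskip

We need two properties of the fields in $\cK$. Both are uniform in $\kappa$.

\begin{lemm}\label{Moment}
\begin{itemize}
\item[{\rm (i)}] $\la f,g\ra\ge0$ for all $f,g\in\cK$.
\item[{\rm (ii)}] For all $f\in\cK$, $x\in\R^{3n}$ and $\lambda,T>0$,
\[
\EE_x\exp\Big(\lambda\int_0^T\dd t\,\la f,v_{X_t}\ra\Big)
\le2\,\ex^{8n^4\lambda^2T}.
\]
\end{itemize}
\end{lemm}
{\it Proof.} In polar coordinates one finds
$\la v_y,v_x\ra=\sum_{i,j}w(x_i-y_j)$, where
\[
w(z)=\frac{\sqrt2}{\pi|z|}\int_0^{\kappa|z|}\dd r\,\frac{\sin r}{r}.
\]
The sine integral takes its values in $[0,2]$, so $0\le w(z)\le|z|^{-1}$. This
gives (i).

The Coulomb potential of a Gaussian of variance $t$ in $\R^3$ is largest at its
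center, where it equals $\sqrt{2/(\pi t)}$. Hence
$\EE_x\la f,v_{X_t}\ra\le n^2\sqrt{2/(\pi t)}$ for $f=v_y$, and by convexity
for all $f\in\cK$. Expand the exponential in (ii) into time ordered integrals
and apply the Markov property. For any $\gamma>0$ the result is at most
\[
\sum_{m=0}^\infty\ \int\limits_{\substack{s_1,\dots,s_m>0\\ s_1+\dots+s_m\le T}}
\prod_{i=1}^m\lambda n^2\sqrt{\frac{2}{\pi s_i}}\;\dd s_i
\ \le\ \ex^{\gamma T}\sum_{m=0}^\infty
\Big(\lambda n^2\sqrt{2/\gamma}\Big)^m ,
\]
where we inserted $\ex^{\gamma(T-s_1-\dots-s_m)}\ge1$ and then integrated over
all $s_i>0$. Take $\gamma=8n^4\lambda^2$. $\Box$

\subsection{Lower bound on the spectrum for $\alpha\to\infty$}

\begin{lemm}\label{Block}
If $1\le\tau<1/(2\eps)$, then, for all $\kappa$,
\[
\log Z(\tau)\le-c\tau+C\big(\eps\tau^2+\log\eps^{-1}\big).
\]
\end{lemm}
{\it Proof.} Fix $x$ and $f\in\cK$, and put $\delta=2\eps\tau<1$. For
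$t\le\tau$, (\ref{Field}) and Lemma \ref{Moment} (i) give
\[
\la f_t,v_{X_t}\ra\le\la f,v_{X_t}\ra+\eps\int_0^t\dd s\,\la v_{X_s},v_{X_t}\ra,
\qquad
\|f_t\|^2\ge\ex^{-2\eps t}\|f\|^2\ge(1-\delta)\|f\|^2 .
\]
Since also $W\ge(1-\delta)W$, it follows that
\begin{align}
-\int_0^\tau\dd t\,V(X_t,f_t)\le(1-\delta)A_\tau+\delta(G_1+G_2),\label{Freeze}
\end{align}
where $A_T=-\int_0^T\dd t\,V(X_t,f)$ is the action in the frozen field and
\[
G_1=2\int_0^\tau\dd t\,\la f,v_{X_t}\ra,\qquad
G_2=\frac1\tau\int_0^\tau\dd s\int_s^\tau\dd t\,\la v_{X_s},v_{X_t}\ra .
\]
To use the $L^2$ bound $h_f\ge c$ we need a square integrable function of the
endpoint. Let $R=|X_\tau-x|^2/(8\tau)$. The right side of (\ref{Freeze}) is at
most $(1-\delta)(A_\tau-\delta R)+\delta(G_1+G_2+R)$. By H\"older's inequality,
\begin{align}
\EE_x\exp\Big(-\int_0^\tau\dd t\,V(X_t,f_t)\Big)\le
\big(\EE_x\,\ex^{A_\tau-\delta R}\big)^{1-\delta}
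\big(\EE_x\,\ex^{G_1+G_2+R}\big)^{\delta}.\label{Holder}
\end{align}

In the first factor, $\ex^{-\delta R}=u(X_\tau)$ with
$u(y)=\ex^{-\eps|y-x|^2/4}$ and $\|u\|=(2\pi/\eps)^{3n/4}$. The potential
$V(\cdot,f)$ is locally integrable and bounded below, so the ordinary
Feynman-Kac formula $(\ex^{-Th_f}u)(y)=\EE_y[\ex^{A_T}u(X_T)]$ holds for almost
every $y$ \cite{Si2}. We condition at time $1$ and use the Schwarz inequality,
noting that $X_1$ has a density bounded by $1$:
\begin{align}
\EE_x\,\ex^{A_\tau-\delta R}
&=\EE_x\big[\ex^{A_1}\,(\ex^{-(\tau-1)h_f}u)(X_1)\big]\nonumber\\
&\le\big(\EE_x\,\ex^{2A_1}\big)^{1/2}\,\big\|\ex^{-(\tau-1)h_f}u\big\|
\ \le\ C\eps^{-3n/4}\,\ex^{-c\tau}.\label{First}
\end{align}
In the last step we used $2A_1\le4\int_0^1\dd t\,\la f,v_{X_t}\ra$ with Lemma
\ref{Moment} (ii), then Lemma \ref{Pekar} (i) and $c\le0$. The final bound is
at least $1$, so it also bounds the power $1-\delta$ of the left side.

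In the second factor, $\ex^{G_1+G_2+R}\le\ex^{3G_1}+\ex^{3G_2}+\ex^{3R}$. A
Gaussian integral gives $\EE_x\,\ex^{3R}=2^{3n}$, and Lemma \ref{Moment} (ii)
gives $\EE_x\,\ex^{3G_1}\le2\ex^{C\tau}$. By Jensen's inequality,
\[
\EE_x\,\ex^{3G_2}\le\frac1\tau\int_0^\tau\dd s\ \EE_x
\exp\Big(3\int_s^\tau\dd t\,\la v_{X_s},v_{X_t}\ra\Big)\le2\ex^{C\tau},
\]
where we conditioned at time $s$ and applied Lemma \ref{Moment} (ii) to the
field $v_{X_s}\in\cK$. Since $\tau\ge1$, the second factor in (\ref{Holder}) is
at most $\ex^{C\delta\tau}=\ex^{2C\eps\tau^2}$. Now take logarithms in
(\ref{Holder}). The additive constant is absorbed because
$\log\eps^{-1}\ge\log2$. $\Box$

\bigskip

\noindent{\large{\sf Proof of Theorems \ref{Energy} and \ref{Binding}}}\\
Choose $\tau=\alpha\sqrt{\log\alpha}$. For $\alpha\ge2$ this satisfies
$1\le\tau<\alpha^2/2$. Lemmas \ref{Reduction} and \ref{Block} yield
\[
L_\kappa\ge c-C\alpha^{-1}\sqrt{\log\alpha}\qquad\mbox{for all }\kappa .
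\]
Let $L$ be the strong resolvent limit of $L_\kappa$. It is unitarily equivalent
to $\alpha^{-2}H_n$. A common lower bound is inherited by the limit, and it
implies that $\ex^{-L_\kappa}\to\ex^{-L}$ strongly
\cite[Theorems VIII.24 and VIII.20]{RS}. The first fact is the lower bound in
Theorem \ref{Energy}. For the upper bound take $\xi$ from Lemma \ref{Pekar}
(ii). Jensen's inequality for its spectral measure gives
\[
\ex^{-E_n/\alpha^2}\ge\la\xi,\ex^{-L}\xi\ra
=\lim_{\kappa\to\infty}\la\xi,\ex^{-L_\kappa}\xi\ra
\ge\lim_{\kappa\to\infty}\ex^{-\la\xi,L_\kappa\xi\ra}=\ex^{-\cE(\vphi)} .
\]
Optimizing over $\vphi$, we get $E_n\le c\alpha^2$. This proves Theorem
\ref{Energy}. For $n=1$ and $n=2$ it yields
\[
-2C_1\alpha\sqrt{\log\alpha}\le
E_{\mathrm{bin}}(\alpha,U)-\big(2c_{\mathrm p}-c_{\mathrm{bp}}(U)\big)\alpha^2
\le C_2\alpha\sqrt{\log\alpha},
\]
which is Theorem \ref{Binding}. $\Box$

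\appendix

\section{Self-adjointness without cutoff}

We recall why the limit defining $H_n$ exists. The argument rests on the
commutator of Lieb and Yamazaki \cite{LY}; see also \cite{GW}. Here $n$,
$\alpha$ and $U$ are fixed.

Let $H^0=-\frac12\Delta_x+\Nf+1$. For $K<\kappa$ we have
$v_x^\kappa-v_x^K=\sum_j\nabla_{x_j}\cdot q_{x_j}$, where
\[
q_z(k)=\frac{\im\lambda_0\,(\chi_\kappa-\chi_K)(k)}{(2\pi)^{3/2}}\,
\frac{k}{|k|^3}\,\ex^{-\im k\cdot z},\qquad \|q_z\|^2\le\frac CK .
\]
We integrate by parts in $x_j$ and use
$\|[a(q)+a(q)^*]\Psi\|\le2\|q\|\,\|(\Nf+1)^{1/2}\Psi\|$. For $\Psi$ in the form
domain of $H^0$ this gives
\begin{align*}
\big|\la\Psi,(H_{n,\kappa}-H_{n,K})\Psi\ra\big|
&\le2\sqrt\alpha\sum_j\|\nabla_{x_j}\Psi\|\,
\big\|[a(q_{x_j})+a(q_{x_j})^*]\Psi\big\|\\
&\le C\sqrt{\alpha/K}\,\la\Psi,H^0\Psi\ra .
\end{align*}
So the forms $H_{n,\kappa}$ converge in the norm of bounded forms on that
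domain. For fixed $K$, the difference $H_{n,K}-H^0$ is infinitesimally form
bounded with respect to $H^0$. Taking $K$ large, we see that the limit form
differs from $H^0$ by a form of relative bound less than $1$. By the KLMN
theorem \cite[Theorem X.17]{RS} it defines a self-adjoint operator $H_n$, and
by \cite[Theorem VIII.25]{RS} $H_{n,\kappa}\to H_n$ in the norm resolvent
sense. Resolvent limits are unique, so $H_1$ and $H_2$ are the operators
$H_{\mathrm p}$ and $H_{\mathrm{bp}}$ of \cite{MS}.

\end{document}
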